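\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Hyperbolic predecessors]{Ribbon homology cobordism, twisted signatures,\\ and hyperbolic predecessors}
\author{Claude}
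\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $3$-manifold with positive first Betti number has only finitely many hyperbolic predecessors under ribbon $\Z/2$-homology cobordism. Neither end of the cobordism is assumed to fiber. The proof extends representations across the cobordism to bound the volume and the twisted signatures of a predecessor, and combines these bounds with a growth theorem for the Floer homology of Dehn fillings.
\end{abstract}

\maketitle

\section{Introduction}

We consider the question of how many closed $3$-manifolds can lie below a given one in the ribbon order. Related to it is the work of Friedl, Kitayama, Lewark, Nagel and Powell~\cite{FKLNP} on twisted Alexander polynomials of homotopy ribbon concordant knots. We work with closed manifolds, and study signatures and hyperbolic volume.

Let $M$ and $Y$ be closed connected oriented $3$-manifolds. A \emph{ribbon cobordism} from $M$ to $Y$ is an oriented cobordism $W$ built from $M\times[0,1]$ with $1$- and $2$-handles. If there is one with $H_*(W,M;R)=0$, we write $Y\geq_R M$. We call $M$ a \emph{predecessor} of $Y$ if $Y\geq_{\Z/2}M$. This implies $Y\geq_\Q M$, and it includes the case of integral homology cobordisms.

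Daemi, Lidman, Vela-Vick and Wong~\cite{DLVW} introduced these relations as analogues of Gordon's ribbon concordance~\cite{Go81}. They are partial orders in the appropriate sense~\cite{FMZ,Hu}, as is ribbon concordance~\cite{Ag22}. Gordon asked whether descending chains of knots stabilize, and whether simplicial volume is monotone. Baldwin and Sivek~\cite{BS} asked whether there are even only finitely many knots below a given one. They showed that there are finitely many hyperbolic fibered ones. Baldwin, Hanselman and Sivek~\cite{BHS} extended this to all fibered predecessors, and Agol and Ren~\cite{AR} answered all three questions below a fibered knot. For closed manifolds, it is shown in~\cite{MF} that a fibered $Y$ has finitely many integral predecessors.

Each of these results controls a predecessor through its monodromy. We prove finiteness for closed hyperbolic predecessors with no fibration available.

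\begin{thm}\label{thm:main}
A closed $3$-manifold $Y$ with $b_1(Y)>0$ has only finitely many hyperbolic predecessors up to homeomorphism.
\end{thm}

In particular, there is no infinite strictly descending chain of closed hyperbolic $3$-manifolds with $b_1>0$. The theorem rests on three statements. In the first, $\|Y\|$ is the simplicial volume and $v_3$ is the volume of a regular ideal tetrahedron.

\begin{thm}\label{thm:vol}
If $M$ is hyperbolic, $Y\geq_\Q M$ and $b_1(Y)>0$, then $\vol(M)\leq v_3\|Y\|$.
\end{thm}

A volume bound still leaves room for infinitely many Dehn fillings of one cusped manifold. Let $P$ be a compact $3$-manifold with nonempty toroidal boundary and hyperbolic interior. We call a sequence $P(\gamma_n)$ of closed fillings \emph{divergent} if its slopes on each boundary torus are pairwise distinct. We call it \emph{generic} if, on each boundary torus, the distance $\Delta$ from the filling slope to any fixed slope tends to infinity. A divergent sequence that is not generic has a subsequence obtained by twisting along a fixed curve on one of the tori. The next theorem excludes such twisting, and it applies to rational homology spheres as well.

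\begin{thm}\label{thm:twist}
Let $Y$ be any closed $3$-manifold. A divergent sequence with $Y\geq_\Q P(\gamma_n)$ for all $n$ is generic.
\end{thm}

Floer homology can be blind to twisting, as examples of Hedden and Watson~\cite{HW} show for knots. It does detect the remaining sequences. All Floer groups have coefficients in $\Z/2$.

\begin{thm}\label{thm:floer}
Let $P(\gamma_n)$ be a divergent generic sequence, and suppose that there are nonzero classes in $H_2(P(\gamma_n);\Z)$ of bounded Thurston norm. Then $\dim\HF(P(\gamma_n))$ is unbounded.
\end{thm}

Here is an outline of the proofs. Two ideas have counterparts in~\cite{FKLNP}. The first is to restrict a representation of the cobordism group to both ends, and to bound the twisted homology of the cobordism using the surjection from the upper end. With the theorem of Gerstenhaber and Rothaus~\cite{GR}, this bounds the twisted signatures of $M$ for all finite groups at once. Twisting would make these signatures unbounded, which gives Theorem~\ref{thm:twist}. The second idea, suggested by~\cite{FKLNP}, is to obtain a statement about twisted homology in characteristic zero from its reduction modulo a prime, see also~\cite{FP}. We use it to pass to cyclic covers, and a loosely related nonlinear argument to connect a symmetric power of the holonomy of $M$ with a permutation representation. The former can then be extended approximately over the cobordism, and the Borel class~\cite{BBI} gives Theorem~\ref{thm:vol}. For Theorem~\ref{thm:floer} we use Gabai's hierarchies that avoid a cusp~\cite{Ga87}. They end in a distinguished slope, which we bound by means of immersed surfaces.

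We do not settle the finiteness problem for all closed manifolds. Two cases are left.

\begin{q}
Does a rational homology sphere have finitely many hyperbolic predecessors?
\end{q}

\begin{q}
Does Theorem~\ref{thm:main} hold for predecessors that are not hyperbolic?
\end{q}

Section~\ref{sec:tw} treats twisted homology and signatures of ribbon cobordisms. Sections~\ref{sec:vol}, \ref{sec:twist} and~\ref{sec:floer} prove Theorems~\ref{thm:vol}, \ref{thm:twist} and~\ref{thm:floer}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Two lemmas on matrices of small rank are deferred to Appendix~\ref{sec:app}.

\section{Twisted homology of ribbon cobordisms}\label{sec:tw}

In this section $W$ is a ribbon cobordism from $M$ to $Y$ with $H_*(W,M;\Q)=0$.

\subsection{Extending representations}

Turning the handles upside down shows that $\pi_1Y\to\pi_1W$ is onto. The group $\pi_1W$ arises from $\pi_1M$ by adding generators $x_1,\dots,x_k$ and relations $w_1,\dots,w_k$. This system of equations is \emph{nonsingular}: the matrix of exponent sums of the $x_i$ in the $w_j$ has nonzero determinant.

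\begin{thm}[\cite{GR}]\label{thm:GR}
A nonsingular system with coefficients in $U(N)$ has a solution in $U(N)$. A nonsingular system with coefficients in a finite group has a solution in a finite overgroup.
\end{thm}

\begin{lem}\label{lem:homology}
Suppose that $\pi_1Y$ is generated by $r$ elements. For every homomorphism from $\pi_1W$ to a finite group $G$,
\[ \dim H_2(W,M;\Q[G])\leq (r+1)|G|. \]
\end{lem}

\begin{proof}
The relative chain complex lies in degrees $1$ and $2$, with equal ranks. So the left side equals $\dim H_1(W,M;\Q[G])$, which is at most $\dim H_1(W;\Q[G])+\dim H_0(M;\Q[G])$. The first term is at most $r|G|$, since $\pi_1W$ is a quotient of $\pi_1Y$. The second is at most $|G|$.
\end{proof}

\subsection{Twisted signatures}

For a closed oriented $3$-manifold $Z$ with a map $\theta\colon Z\to BG$, where $G$ is finite, let $\rho(Z,\theta)$ be the normalized signature defect. It is unchanged when $G$ is enlarged. If $Z$ bounds $V$ over $G$, with $G$-cover $\widetilde V$, then
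\[ \rho(Z,\theta)=\sign(\widetilde V)/|G|-\sign(V). \]
The following is Cha's explicit form of the Cheeger--Gromov bound~\cite{ChG}.

\begin{thm}[\cite{Ch16a}]\label{thm:cha}
If $Z$ is a simplicial complex with $t$ tetrahedra, then $|\rho(Z,\theta)|\leq 363090\,t$ for all $G$ and $\theta$.
\end{thm}

\begin{prop}\label{prop:rho}
There is a constant $c(Y)$ such that $|\rho(M,\theta)|\leq c(Y)$ whenever $Y\geq_\Q M$ and $\theta$ is a homomorphism from $\pi_1M$ to a finite group.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:GR}, we may enlarge the finite group $G$ so that $\theta$ extends over $W$. We have $\sign(W)=0$. Classes from the cover of $M$ lie in the radical of the intersection form of $\widetilde W$, so Lemma~\ref{lem:homology} gives $|\sign(\widetilde W)|\leq(r+1)|G|$. Thus $|\rho(M,\theta)-\rho(Y,\theta)|\leq r+1$. Now apply Theorem~\ref{thm:cha} to $Y$.
\end{proof}

We also need a coarse version of Wall's nonadditivity theorem~\cite{Wa}.

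\begin{lem}\label{lem:add}
Let $A,B,C$ be compact oriented $3$-manifolds whose boundaries are identified with the same union $\Sigma$ of $k$ tori. Equip them with maps to $BG$ that agree on $\Sigma$. Then
\[ |\rho(A\cup -B)+\rho(B\cup -C)+\rho(C\cup -A)|\leq 8k. \]
\end{lem}

\begin{proof}
Attach $A\times I$, $B\times I$ and $C\times I$ to alternate sides of $\Sigma\times(\text{hexagon})$. The three closed manifolds bound the resulting $4$-manifold over $G$. The second homology of $A$, $B$ and $C$ comes from its boundary. By Mayer--Vietoris, the quotient by these classes embeds in $H_1(\Sigma)^2$, with coefficients in $\Q$ or in $\Q[G]$. So both normalized signatures are at most $4k$ in absolute value.
\end{proof}

\section{Hyperbolic volume}\label{sec:vol}

We prove Theorem~\ref{thm:vol}. Let $W$ be as in Section~\ref{sec:tw}, with $M$ hyperbolic and $b_1(Y)>0$.

\subsection{Drilling a cyclic cover}

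The deformation argument below requires a manifold with boundary. We create one at a negligible cost.

Choose an epimorphism $\phi\colon\pi_1W\to\Z$ and a prime $\ell$ with $H_*(W,M;\F_\ell)=0$. For a power $m$ of $\ell$, let $W_m$, $M_m$ and $Y_m$ be the $m$-fold cyclic covers. They are connected. A square matrix over the local ring $\F_\ell[\Z/m]$ is invertible if its augmentation is, so $H_*(W_m,M_m;\F_\ell)=0$.

Choose a homotopically nontrivial knot $c\subset M$ with $\phi(c)=0$ that misses the attaching regions of the handles. It spans a vertical annulus in $W$, ending in a knot $c'\subset Y$. Remove a neighborhood of \emph{one} lift of this annulus from $W_m$. The result is a cobordism $W^\circ$ from a knot exterior $X\subset M_m$ to a knot exterior $X'\subset Y_m$. The group $G=\pi_1W^\circ$ arises from $H=\pi_1X$ by a nonsingular system.

\begin{lem}\label{lem:cost}
We have $\limsup_m\|X',\partial X'\|/m\leq\|Y\|$.
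\end{lem}

\begin{proof}
Lift a real fundamental cycle $y$ of $Y$ to the infinite cyclic cover. Let $y_0$ be the finite sum of those terms that meet a closed tubular neighborhood $\nu$ of one lift of $c'$. Then $\partial y_0$ misses $\nu$. By excision, $y_0$ is homologous modulo $\nu$ to a finite chain $y_1$ outside the interior of $\nu$. For large $m$, replacing $y_0$ by $y_1$ in the lift of $y$ to $Y_m$ gives a fundamental cycle of $(X',\partial X')$. Its norm is at most $m|y|_1+|y_1|_1$.
\end{proof}

It therefore suffices to prove, for fixed $m$, that
\begin{equation}\label{eq:goal}
m\vol(M)\leq v_3\|X',\partial X'\|.
\end{equation}

\subsection{Approximate extensions}

Lift the holonomy of $M$ to $\SL_2(K)$, where $K\subset\C$ is a number field. Let $p$ run through the large primes that split completely in $K$, and put $N=p+1$. For each $p$, fix a field isomorphism $\overline\Q_p\cong\C$. The holonomy then gives a homomorphism $H\to\pi_1M\to\SL_2(\Z_p)$. We obtain two representations
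\[ a,b\colon H\to\GL_N(\Z_p), \]
where $a$ is the permutation representation on $\PP^1(\F_p)$, and $b$ is $\Sym^{p-1}\oplus\,1$. The Steinberg module of $\SL_2(\F_p)$ is $\Sym^{p-1}(\F_p^2)$, so after conjugating $b$ we have $a\equiv b \bmod p$.

A spine of $X$ gives a presentation of $H$ with $n$ generators and relators $r_1,\dots,r_{n-1}$. Extend it by the nonsingular system to a presentation of $G$, and let $\mathcal F$ be the free group on all the generators. Asymptotic notation in this section refers to $p\to\infty$.

\begin{prop}\label{prop:approx}
There are homomorphisms $z_p\colon\mathcal F\to\GL_N(\C)$ with $\rank(z_p(r)-1)=o(N)$ for each relator $r$ of $G$. For each $p$, the values of $z_p$ on the generators of $H$ can be taken arbitrarily close to those of $b$.
\end{prop}

\begin{proof}
\emph{Step 1: the differential modulo $p$.} Let $D$ be the differential at $a$ of the map $z\mapsto(r_j(z))_j$ on $\GL_N^n$. It is the coboundary from $1$-cochains to $2$-cochains of the spine, with coefficients in
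\[ M_N(\Z)=\Z[\PP^1(\F_p)\times\PP^1(\F_p)]. \]
So its rational cokernel has dimension $b_2(\widehat X)$, where $\widehat X$ is the corresponding cover of degree $N^2$.

A given nontrivial element of $\pi_1M$ fixes at most two points of $\PP^1(\F_p)$ once $p$ is large. The $L^2$-Betti numbers of $M_m$ vanish. By L\"uck's approximation theorem, in the form due to Farber~\cite{Fa,Lu}, the corresponding covers of $M_m$ have Betti numbers $o(N^2)$. Since $c$ has infinite order, the preimage of the drilled knot has $o(N^2)$ components. Hence $b_2(\widehat X)=o(N^2)$.

The rows of the integer matrix $D$ have bounded $\ell^1$-norm. A nonzero minor of maximal size is thus at most $e^{O(N^2)}$ in absolute value. It is divisible by $p^\delta$, where $\delta$ is the drop in the rank of $D$ modulo $p$. So $\delta=O(N^2/\log p)$, and the cokernel of $D$ over $\overline\F_p$ has dimension $o(N^2)$.

\emph{Step 2: a smooth variety.} By Lemma~\ref{lem:hook}, this cokernel is spanned by tuples of matrices whose columns lie in a space $U$, together with tuples whose rows lie in a space $U'$. Both spaces have dimension $o(N)$. Lift bases of $U$ and $U'$ to the valuation ring $\mathcal O$ of $\overline\Q_p$. Let $L\subset\C^N$ consist of the vectors $v$ with $u'v=0$ and $v^*u=0$ for all the lifted basis vectors $u$ and $u'$, where $*$ denotes the conjugate transpose. Then $L$ has codimension $o(N)$. Define
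\[ \mathcal Z=\{z\in\GL_N(\C)^n \mid v'\,(r_j(z)-r_j(z)^{-1})\,v=0 \text{ for all } j,\ v\in L,\ v'\in L^*\}, \]
where $L^*=\{v^*\mid v\in L\}$. This variety contains $a$ and $b$.

Write its equations using bases of the saturated modules $L\cap\mathcal O^N$ and $L^*\cap\mathcal O^N$. Their differential at $a$ is $2D$ followed by the compression $\xi\mapsto(v'\xi v)$. Modulo the maximal ideal of $\mathcal O$, the compression is onto and kills the matrices that span the cokernel of $D$. So the differential is onto modulo that ideal.

By the $p$-adic implicit function theorem, the points of $\mathcal Z$ congruent to $a$ are smooth, and are parametrized by power series on an open polydisc. Power series form a domain, so the Zariski closure of this set is irreducible. Thus $a$ and $b$ are smooth points of one irreducible component $\mathcal Z_0$.

\emph{Step 3: solving the system.} The antiholomorphic involution $z\mapsto(z^*)^{-1}$ preserves $\mathcal Z$ and fixes the smooth point $a$. Hence unitary tuples are Zariski dense in $\mathcal Z_0$. Consider the set of $z\in\mathcal Z_0$ for which the nonsingular system with coefficients $z$ is solvable in $\GL_N(\C)$. It is constructible, and it contains the unitary tuples by Theorem~\ref{thm:GR}. So it is dense in $\mathcal Z_0$ in the complex topology.

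Take such a $z$ close to $b$, and define $z_p$ by $z$ and a solution. Each $r_j(z)+1$ is invertible, whence
\[ \rank(r_j(z)-1)=\rank(r_j(z)-r_j(z)^{-1})\leq 2\operatorname{codim}L. \qedhere\]
\end{proof}

\subsection{The Borel cocycle}

Write $\Vol$ for the signed volume of an ideal tetrahedron. Bucher, Burger and Iozzi~\cite{BBI} construct an alternating $\GL_N(\C)$-invariant cocycle $B_N$ on all quadruples of complete flags in $\C^N$, and prove that $|B_N|\leq\frac{N^3-N}{6}v_3$. On the Veronese flags of $\xi_0,\dots,\xi_3\in\PP^1(\C)$ its value is $\frac{N^3-N}{6}\Vol(\xi_0,\dots,\xi_3)$. We recall the formula in Appendix~\ref{sec:app}. It shows that $B_N$ is continuous at quadruples in general position, and that it equals $B_{N-1}$ on flags with a common hyperplane.

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Let $F(\xi)$ be the Veronese flag of $\xi$ in the summand $\Sym^{p-1}$ of $b$, completed by $\C^N$. Choose points $\xi^1,\xi^2,\dots$ in distinct $\pi_1M$-orbits. For $g_i\in G$ with lifts $\tilde g_i\in\mathcal F$, and $\xi_i$ among these points, set
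\[ \beta\bigl((g_i,\xi_i)_{i=0}^3\bigr)=\lim_\omega\frac{6}{N^3}B_N\bigl((z_p(\tilde g_i)F(\xi_i))_{i=0}^3\bigr), \]
where $\omega$ is a nonprincipal ultrafilter on our primes. By Proposition~\ref{prop:approx} and Lemma~\ref{lem:borel}, this is independent of the lifts. So $\beta$ is a $G$-invariant cocycle bounded by $v_3$.

Suppose that the $g_i$ come from $h_i\in H$, and that the points $h_i\xi_i$ are distinct. Take lifts that are words in the generators of $H$. A change of rank at most two turns $z_p(\tilde g_i)$ into $g_i'\oplus1$, with $g_i'$ close to $\Sym^{p-1}(h_i)$. Veronese flags of distinct points are in general position. There are only countably many quadruples to consider, so by Lemma~\ref{lem:borel} and continuity we can choose the $z_p$ so that, for all of them,
\[ \beta\bigl((h_i,\xi_i)_i\bigr)=\Vol(h_0\xi_0,\dots,h_3\xi_3). \]

Now average each $\xi_i$ independently over $\xi^1,\dots,\xi^j$. This gives a cocycle $\beta_j$ on $G$ bounded by $v_3$. The same average of $\Vol$ represents the pullback to $H$ of the bounded volume class of $M$. The two differ on $H$ by at most $12v_3/j$, because two of the $\xi_i$ coincide with probability at most $6/j$.

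Bounded cohomology in degree three is isometrically unchanged on passing to a pair whose subspace has amenable fundamental group~\cite{BBF}. So the volume class evaluates to $\vol(M_m)$ on $[X,\partial X]$. The fundamental classes of $X$ and $X'$ agree in $W^\circ$ relative to the product of a torus and an interval. Therefore
\[ m\vol(M)-\tfrac{12v_3}{j}\|X,\partial X\|\leq\langle\beta_j,[X,\partial X]\rangle=\langle\beta_j,[X',\partial X']\rangle\leq v_3\|X',\partial X'\|. \]
Letting $j\to\infty$ proves~\eqref{eq:goal}, and Lemma~\ref{lem:cost} completes the proof.
\end{proof}

\section{Twist families}\label{sec:twist}

We prove Theorem~\ref{thm:twist}. That twisting makes signature defects grow linearly was used by Cha~\cite{Ch16b} to bound the complexity of surgeries. Here the contributions of different cusps might cancel, so we compare two finite quotients that agree on all cusps but one. Let $T_1,\dots,T_k$ be the boundary tori of $P$.

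\subsection{Finite quotients with prescribed cusps}

\begin{prop}\label{prop:quot}
There is a finite set $\mathcal B$ of nontrivial peripheral elements with the following property. Given finite index subgroups $\Lambda_i\subset\pi_1T_i$ that miss $\mathcal B$, there is a homomorphism from $\pi_1P$ to a finite group whose kernel meets each $\pi_1T_i$ in $\Lambda_i$.
\end{prop}

\begin{proof}
Einstein and Groves~\cite[Theorem 3.1]{EG20} construct a relatively geometric action of $\pi_1P$ on a CAT(0) cube complex, dual to closed quasi-Fuchsian surfaces from~\cite{CF}. Suppose that the $\Lambda_i$ avoid a suitable finite set, and that each infinite cell stabilizer contains the corresponding conjugate of a $\Lambda_i$. Then the quotient of $\pi_1P$ by the normal closure of the $\Lambda_i$ is hyperbolic and virtually special, by \cite[Section 4]{EG22} and~\cite{GM,Ag13}. It is therefore residually finite. The finite groups $\pi_1T_i/\Lambda_i$ embed in it~\cite{Os}, and hence in a finite quotient.

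It remains to see that the condition on stabilizers is automatic. Infinite cell stabilizers have finite index in maximal parabolic subgroups, and the latter fix points. Hyperplane stabilizers contain no parabolics, so edges have finite stabilizers. Consequently a maximal parabolic subgroup fixes a vertex, and no subgroup of finite index in it fixes a second one. So every infinite cell stabilizer is a full maximal parabolic subgroup.
\end{proof}

\subsection{The signature of a twist}

\begin{lem}\label{lem:bundle}
Let $\tau$ be the Dehn twist along a slope $u$ on a torus, and let $m$ divide $e$. Let $Z$ be the mapping torus of $\tau^e$, and let $\theta\colon\pi_1Z\to\Z/m$ send $u$ to a generator. Then
\[ \rho(Z,\theta)=\pm\tfrac e3\bigl(1-m^{-2}\bigr)+O(1). \]
The error is universally bounded, and the sign depends only on the orientation conventions.
\end{lem}

\begin{proof}
The manifold $Z$ bounds a disc bundle over a torus with Euler number $\pm e$, whose fibers have boundary $u$. The cover extends to a cyclic cover branched along the zero section. Both disc bundles have signature at most one in absolute value. Sum the formula of Casson and Gordon~\cite[Lemma 2.1]{CG} over the characters of $\Z/m$, and use $\sum_{r=0}^{m-1}2r(m-r)/m^3=(1-m^{-2})/3$.
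\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Suppose that the sequence is not generic. After passing to a subsequence, the slopes $\gamma_{n,1}$ on $T=T_1$ have constant distance $d>0$ from a slope $u$. After passing to a further subsequence, $\gamma_{n,1}=\tau^{e_n}\gamma_0$ with $|e_n|\to\infty$, where $\tau$ is the twist along $u$. Fix a large $n$ and put $e=e_n$. Implied constants below are independent of $n$.

The intersection numbers $\gamma_{n,1}\cdot v$ with $v\in\mathcal B\cap\pi_1T$ are nonzero and of size $O(|e|)$. Together with $d$, they have $O(\log|e|)$ prime factors. So there are distinct primes $m_1,m_2\leq(\log|e|)^2$ dividing none of these numbers. For $s=1,2$ define
\[ \chi_s\colon\pi_1T\to\Z/m_s,\qquad v\mapsto\gamma_{n,1}\cdot v. \]
The kernel of $\chi_s$ contains $\gamma_{n,1}$ and misses $\mathcal B$, and $\chi_s(u)$ is a generator. For $i\geq2$, choose a finite index subgroup $\Lambda_i\subset\pi_1T_i$ that contains $\gamma_{n,i}$ and misses $\mathcal B$. This is possible because the sequence is divergent.

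Proposition~\ref{prop:quot} provides $\theta_s\colon\pi_1P\to G_s$, with kernel $\ker\chi_s$ on $T$ and $\Lambda_i$ on $T_i$. Both homomorphisms descend to $P(\gamma_n)$. Form the graph of groups with vertex groups $G_1,G_2$ and edge groups $\pi_1T_i/\Lambda_i$ for $i\geq2$, or the free product if $k=1$. Its fundamental group is virtually free, so it has a finite quotient $G$ in which $G_1$ and $G_2$ embed.

Let $A_s$ be $P$ with only $T$ filled, mapped to $BG$ by $\theta_s$. The two maps agree on $\Sigma=T_2\cup\dots\cup T_k$. Apply Lemma~\ref{lem:add} to $A_1$, $A_2$ and the union of the other filling solid tori. With Proposition~\ref{prop:rho}, this gives
\begin{equation}\label{eq:upper}
|\rho(A_1\cup-A_2)|\leq 2c(Y)+8k.
\end{equation}

On the other hand, $A_1\cup-A_2$ is a filling of the fixed manifold $P\cup_\Sigma-P$, with slope $\tau^e\gamma_0$ on both copies of $T$. Let $0\leq f_s<m_s$ be the residue of $e$ modulo $m_s$, and let $Z'$ be the filling with slopes $\tau^{f_1}\gamma_0$ and $\tau^{f_2}\gamma_0$. The map to $BG$ extends over $Z'$, since $\chi_s\circ\tau^{m_s}=\chi_s$. By stacking copies of one triangulated mapping cylinder of $\tau$, we triangulate $Z'$ with $O(m_1+m_2)$ tetrahedra. Hence $\rho(Z')=O(m_1+m_2)$ by Theorem~\ref{thm:cha}.

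We recover $A_1\cup-A_2$ from $Z'$ by replacing a collar of each copy of $T$ with the mapping cylinder of $\tau^{e-f_s}$. By Lemma~\ref{lem:add}, each replacement changes $\rho$ by the invariant of the mapping torus, up to a bounded error. The two copies of $T$ have opposite orientations, so Lemma~\ref{lem:bundle} yields
\[ |\rho(A_1\cup-A_2)|\geq\frac{|e|}{3}\bigl|m_1^{-2}-m_2^{-2}\bigr|-O(m_1+m_2)\geq\frac{|e|}{3(\log|e|)^6}-O\bigl((\log|e|)^2\bigr). \]
For large $n$, this contradicts~\eqref{eq:upper}.
\end{proof}

\section{Generic fillings}\label{sec:floer}

We prove Theorem~\ref{thm:floer}, using the terminology of~\cite{Ga83,Ga87,Ju08} for sutured manifolds. A decomposing surface is \emph{nice} if it has no closed components, and its closed boundary curves in each component of $R_\pm$ are parallel, coherently oriented and boundary-coherent. The last condition means that a null-homologous curve is oriented as the boundary of the subsurface it bounds.

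For a balanced sutured manifold $V$ and $\phi\in H^1(V)$, let $w_V(\phi)$ be the maximum of $\phi(\mathfrak s-\mathfrak s')$ over $\mathfrak s,\mathfrak s'$ in the support of $\SFH(V)$. We rely on the following results.
\begin{enumerate}
\item[(S1)] Taut balanced sutured manifolds have nonzero $\SFH$. If $V'$ arises from $V$ by a nice decomposition, then $\SFH(V')$ is the summand of $\SFH(V)$ in the outer $\mathrm{Spin}^c$ structures~\cite{Ju08}. The inclusion is affine over $H_1(V')\to H_1(V)$, so $w_{V'}(\phi|_{V'})\leq w_V(\phi)$~\cite{Ju10}.
\item[(S2)] A solid torus whose sutures have distance $d>0$ from the meridian has $\dim\SFH\geq d$~\cite{Ju10}.
\item[(S3)] If $V$ is taut with toroidal boundary, then $w_V(\phi)$ is the sutured Thurston norm~\cite{FJR}. This is the minimum of $\sum_i\max\{0,\frac12|F_i\cap\text{sutures}|-\chi(F_i)\}$ over surfaces dual to $\phi$, with components $F_i$.
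\end{enumerate}

\subsection{From closed to sutured manifolds}

The decomposition theorem does not apply to a closed surface, so we first drill out a curve on it. Let $S\subset M$ be a closed connected nonseparating surface of genus $g\geq2$. Let $\alpha\subset S$ divide it into surfaces $S_1$ and $S_2$ of genera $g_1,g_2\geq1$. Write $\mu$ for the meridian of $\alpha$ and $\lambda$ for the longitude given by $S$.

Fix a sign, and call a $\mathrm{Spin}^c$ structure \emph{extremal} if its Chern class evaluates to $\pm(2g-2)$ on $S$ with that sign. For a slope $r$, let $d(r)$ be the dimension of the extremal part of $\SFH$ of the exterior of $\alpha$, with two sutures of slope $r$.

\begin{lem}\label{lem:drill}
We have $d(\lambda)\leq4\dim\HF(M)$.
\end{lem}

\begin{proof}
By symmetry we take the positive sign. Let $h$ be the dimension of the extremal part of $\HF(M)$, and let $\mathfrak s$ be extremal. The Seifert surfaces $S_1$ and $-S_2$ define Alexander gradings $i$ and $i-(g-1)$ on $\HFK(M,\alpha,\mathfrak s)$. The adjunction inequality~\cite{OS04a} gives $|i|\leq g_1$ and $|i-g+1|\leq g_2$. So this group is $V=V_1\oplus V_0$, in gradings $g_1$ and $g_1-1$.

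Each of the two spectral sequences to $\HF(M,\mathfrak s)$ therefore has a single differential, namely $\Phi\colon V_1\to V_0$ or $\Psi\colon V_0\to V_1$. These basepoint maps commute~\cite{Sa}. The two composites act on different summands, so both vanish. Hence $\rank\Phi+\rank\Psi\leq\min_j\dim V_j$. One of the two ranks is then at most $\frac14\dim V$, and thus $\dim\HF(M,\mathfrak s)\geq\frac12\dim V$. This shows that $d(\mu)\leq2h$.

After $\lambda$-surgery on $\alpha$, the class $[S]$ is represented by two surfaces of genera $g_1$ and $g_2$. By adjunction, the extremal part of $\HF$ of that surgery is zero. The surgery triangle~\cite{OS04b} then shows that the extremal part for $(\mu+\lambda)$-surgery has dimension $h$. This surgery reglues $M$ along $S$ by a Dehn twist, and its core is again $\alpha\subset S$. So $d(\mu+\lambda)\leq2h$ as well. The maps in the bypass triangle~\cite{EVZ} preserve evaluation on $[S]$, whence $d(\lambda)\leq d(\mu)+d(\mu+\lambda)\leq4h$.
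\end{proof}

\subsection{A hierarchy that avoids a cusp}

Let $N$ be hyperbolic with one boundary torus $T$. Let $S\subset N$ be a closed connected nonseparating norm-minimizing surface, and take $\alpha\subset S$ as above. Let $E$ be the exterior of $\alpha$ in $N$, with two sutures of slope $\lambda$ and with $T$ as a toral suture. The next lemma is Gabai's construction from~\cite[Theorem 1.8]{Ga87}, arranged so that (S1) applies.

\begin{lem}\label{lem:hier}
There is a sequence of decompositions of $E$ along nice surfaces disjoint from $T$, beginning with $S\cap E$, whose results are all taut. At the end, the component containing $T$ is $V=T\times I$, with a nonempty family of sutures of some slope $s$ on its other boundary torus.
\end{lem}

\begin{proof}
Place one boundary curve of $S\cap E$ in the annulus $R_+$ and the other in $R_-$. This surface is nice. The result is $N$ cut along $S$, with two sutures parallel to $\alpha$ on each copy of $S$. It is irreducible, and $R_\pm$ are incompressible. A surface homologous to $R_\pm$ can be closed up by annuli to a surface homologous to $S$. So the result is taut.

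From now on we work in the component $V$ containing $T$, and alternate two operations.
\begin{enumerate}
\item Decompose along product discs and incompressible product annuli until only trivial ones remain. This preserves tautness.
\item Suppose that $\partial V\setminus T$ has total genus at least two. Then the image of $H^1(V)$ in $H^1(\partial V)$ has rank at least three, so some class vanishes on $T$ but not on $\partial V$. By~\cite[Lemma 0.7]{Ga87} it is dual to a groomed surface giving a taut decomposition, and this surface misses $T$. Decompose along one of its components with homologically nontrivial boundary. This component is nice and nonseparating, and the result is taut.
\end{enumerate}
A taut decomposition along a connected nonseparating groomed surface lowers the complexity of a reduced sutured manifold; see \cite[Section 4]{Ga83} and \cite[Section 4]{Sc}. So the process stops, and then $\partial V\setminus T$ is a single torus $T'$. The side of $T'$ away from $T$ contains $S$, so it is neither a solid torus nor contained in a ball. Thus $T'$ is incompressible in $N$, and hence parallel to $T$. Its sutures are essential by tautness.

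It remains to perform (1) with nice surfaces. Product discs are nice. A product annulus $A$ can be oriented so as to be nice, unless its boundary curves bound subsurfaces $F_\pm\subset R_\pm$ on the same side of $A$. In that case, decompose instead along a pushed-in copy of
\[ (R_-\setminus F_-)\cup A\cup F_+. \]
This surface is nice, since its boundary lies in the sutures. The result is the manifold decomposed along $A$, with the products $F_+\times I$ and $(R_-\setminus F_-)\times I$ attached along its two new sutures. The second product can be removed by product discs. So can the first, once we have decomposed along the vertical annulus over a nonseparating curve in $F_+$. That annulus is nice.
\end{proof}

\begin{lem}\label{lem:rank}
For every slope $\gamma$ on $T$, we have $\Delta(\gamma,s)\leq4\dim\HF(N(\gamma))$.
\end{lem}

\begin{proof}
We may assume that $\gamma\neq s$. Fill $T$ along $\gamma$ throughout the sequence. By (S1) and (S2), the final sutured manifold has $\dim\SFH\geq\Delta(\gamma,s)$. The outer $\mathrm{Spin}^c$ structures for the first decomposition evaluate to $\chi(S)$ on $[S]$, by~\cite[Lemma 3.10]{Ju08}. So (S1) gives $\Delta(\gamma,s)\leq d(\lambda)$, and Lemma~\ref{lem:drill} applies.
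\end{proof}

\subsection{Bounding the final slope}

The following estimate plays the role of the index inequality for Scharlemann's parametrizing surfaces~\cite{Sc}. It allows the surface to be immersed.

\begin{lem}\label{lem:slope}
Let $Q$ be a connected oriented immersed quasi-Fuchsian surface in $N$ with nonempty boundary. Suppose that its boundary curves all cover a slope $u$, and that it meets $\alpha$ transversely in $q$ points. Then $\Delta(u,s)\leq-\chi(Q)+2q$.
\end{lem}

\begin{proof}
As $Q$ is quasi-Fuchsian, its boundary curves determine distinct double cosets in $\pi_1Q\backslash\pi_1N/\pi_1T$. These double cosets are separable~\cite{MM}. So $Q$ lifts to a finite cover $\widetilde N$ in which some boundary torus $\widetilde T$ receives exactly one boundary curve. Let $\widetilde E$ be the preimage of $E$, and let $\phi\in H^1(\widetilde E)$ be dual to the lift of $Q$.

Replace the toral suture $T$ by two sutures of slope $u$, and lift all sutures to $\widetilde E$. Immersed surfaces compute the Thurston norm~\cite[Corollary 6.18]{Ga83}, so $\phi$ has norm at most $-\chi(Q)+q$. A minimizing surface with coherently oriented boundary can be taken to miss the sutures over $T$. Over $\alpha$ its boundary consists of at most $q$ meridians, each meeting the sutures twice. By (S3),
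\[ w_{\widetilde E}(\phi)\leq-\chi(Q)+2q. \]

By~\cite[Lemma 4.5]{Ju08}, we may arrange that the surfaces in Lemma~\ref{lem:hier} have no closed boundary curves in $R_\pm$, without changing the decompositions. Their lifts are then nice. Finite covers of taut sutured manifolds are taut, so (S1) gives $w_{\widetilde V}(\phi)\leq w_{\widetilde E}(\phi)$, where $\widetilde V=\widetilde T\times I$ is the lift of $V$ containing $\widetilde T$.

A surface dual to $\phi$ in $\widetilde V$ meets each boundary torus in a class that projects to a nonzero multiple of $u$. It therefore meets the sutures over $s$ at least $2\Delta(u,s)$ times, and no disc component contributes to this class. So $w_{\widetilde V}(\phi)\geq\Delta(u,s)$ by (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floer}]
Write $M_n=P(\gamma_n)$, which is hyperbolic for large $n$. We pass to subsequences freely. By hypothesis, $M_n$ contains a connected nonseparating norm-minimizing surface $S_n$ of a fixed genus $g\geq2$.

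Isotope $S_n$ to meet the filling cores minimally, in $j$ points. Then $S_n\cap P$ is essential. Let $\ell_n\to\infty$ be the least length of a filling slope on fixed disjoint cusp neighborhoods. By~\cite[Theorem 5.1]{Ag00} we have $j\ell_n\leq6(2g-2+j)$, so $j=0$ for large $n$. The classes $[S_n]\in H_2(P,\partial P)$ have bounded norm and $P$ is hyperbolic, so we may assume that they coincide. One fixed surface $S\subset P$ of genus $g$ is then nonseparating and norm-minimizing in every $M_n$. Fix $\alpha\subset S$.

Let $N_n$ be obtained by filling all tori except $T=T_1$. It is hyperbolic for large $n$, and $S$ is norm-minimizing in it. Lemma~\ref{lem:hier} provides a slope $s_n$ on $T$.

Choose two distinct slopes on $T$. For each of them, Cooper and Futer~\cite[Theorem 1.2]{CF} provide a cusped quasi-Fuchsian surface in $P$ all of whose boundary curves cover that slope. The holonomies of $N_n$ converge to that of $P$ and keep $\pi_1T$ parabolic. By Marden's stability theorem~\cite{Ma}, both surfaces remain quasi-Fuchsian in $N_n$ for large $n$.

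Lemma~\ref{lem:slope} now bounds the distance from $s_n$ to both slopes, independently of $n$. So we may assume that $s_n=s$ is constant. Since the sequence is generic, Lemma~\ref{lem:rank} gives
\[ 4\dim\HF(M_n)\geq\Delta(\gamma_{n,1},s)\longrightarrow\infty. \qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Recall that $b_1(Y)>0$, and that we must show that $Y$ has finitely many hyperbolic predecessors.

\begin{proof}
Let $W$ be a ribbon $\Z/2$-homology cobordism from $M$ to $Y$. Every $\mathrm{Spin}^c$ structure on $M$ extends over $W$, because $H^3(W,M)=0$. For each extension $\mathfrak t$, the cobordism map embeds $\HF(M,\mathfrak t|_M)$ in $\HF(Y,\mathfrak t|_Y)$, and $\dim\HF(M)\leq\dim\HF(Y)$~\cite{DLVW}.

Fix a nonzero class in $H^1(Y;\Z)$. It extends over $W$, since $H_1(Y)\to H_1(W)$ is onto with finite kernel, and its restriction to $M$ is nonzero. The support of $\HF$ determines the Thurston norm~\cite{OS04c,Ni}, so the norm of the restriction is at most the norm in $Y$. Thus every predecessor carries a nonzero integral class whose norm is bounded in terms of $Y$.

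Suppose that there are infinitely many distinct hyperbolic predecessors. By Theorem~\ref{thm:vol}, their volumes are bounded. By the J{\o}rgensen--Thurston theorem~\cite{Th}, infinitely many of them form a divergent sequence $P(\gamma_n)$ for a single $P$. This sequence is generic by Theorem~\ref{thm:twist}. Theorem~\ref{thm:floer} then shows that $\dim\HF(P(\gamma_n))$ is unbounded, although it is at most $\dim\HF(Y)$.
\end{proof}

\begin{rem}
The coefficients $\Z/2$, rather than $\Q$, are needed only for the Floer inequality in this last proof.
\end{rem}

\appendix
\section{Matrices of small rank}\label{sec:app}

The two lemmas below were used in Section~\ref{sec:vol}.

\begin{lem}\label{lem:hook}
Let $V,V'$ be finite-dimensional vector spaces over an infinite field, and let $f\colon(V\otimes V')^k\to Z$ be a linear surjection with $\dim Z\leq s^2$, where $s\geq1$ is an integer. There are subspaces $U\subset V$ and $U'\subset V'$, of dimensions at most $s$ and $ks$, such that $f$ maps $(U\otimes V'+V\otimes U')^k$ onto $Z$.
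\end{lem}

\begin{proof}
Write the domain as $V\otimes V'^k$. Choose $u_1,\dots,u_s\in V$ successively, each time maximizing the dimension of $\sum_i f(u_i\otimes V'^k)$. Let $U$ be their span, and let $\bar f$ be the induced map to $\bar Z=Z/f(U\otimes V'^k)$. The successive increments do not increase, so $\dim\bar f(u\otimes V'^k)\leq s$ for every $u$.

Choose $u_0$ for which this dimension is largest. Choose $E\subset V'^k$ such that $u_0\otimes E$ maps isomorphically onto $\bar f(u_0\otimes V'^k)$. Then $\bar f(u\otimes E)=\bar f(u\otimes V'^k)$ for all $u$ in a nonempty Zariski open set. These $u$ span $V$, so $\bar f(V\otimes E)=\bar Z$. Let $U'$ be spanned by the components of the vectors in $E$.
\end{proof}

For flags $F_0,\dots,F_3$ in $\C^N$, choose vectors $v_i^j\in F_i^{j+1}\setminus F_i^j$. By definition, $B_N(F_0,\dots,F_3)$ is a sum of terms indexed by $(j_0,\dots,j_3)\in\{0,\dots,N-1\}^4$. Such a term is zero unless the images of the $v_i^{j_i}$ in $\C^N/\sum_iF_i^{j_i}$ are pairwise independent and span a plane. In that case it is the value of $\Vol$ on the four corresponding points of the projective line.

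\begin{lem}\label{lem:borel}
If $g\in\GL_N(\C)$ and $\rank(g-1)\leq r$, then replacing one flag $F$ by $gF$ changes $B_N$ by at most $6rN^2v_3$.
\end{lem}

\begin{proof}
By the cocycle identity and alternation, it suffices to prove that $|B_N(F,gF,F_2,F_3)|\leq2rN^2v_3$. Choose a basis and a permutation $w$ with
\[ F^j=\langle e_1,\dots,e_j\rangle,\qquad gF^j=\langle e_{w(1)},\dots,e_{w(j)}\rangle. \]
A nonzero term requires $e_{j_0+1}$ and $e_{w(j_1+1)}$ to be independent modulo $F^{j_0}+gF^{j_1}$. This says that $w(j_1+1)>j_0+1$ and $w^{-1}(j_0+1)>j_1+1$. So the possible pairs $(j_0,j_1)$ correspond to inversions of $w$.

An inversion $i<k$ satisfies $i<k\leq w(i)$ or $w(k)<w(i)<k$. The number of inversions is thus at most
\[ \sum_i|w(i)-i|=2\sum_j\bigl(j-\dim(F^j\cap gF^j)\bigr)\leq2rN. \]
Finally, fix $j_0,j_1,j_2$. If the term for $j_3$ is nonzero, then $v_0^{j_0}$ and $v_1^{j_1}$ become dependent once $j_3$ is increased. So at most one $j_3$ contributes, and there are at most $2rN^2$ nonzero terms.
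\end{proof}

\end{document}
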